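\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cK}{\mathcal K}
\begin{document}

\title{Noise-Induced Transitions and Coherent Destruction of Tunneling in the Driven Double Well: An Exact Semiclassical Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the interwell relaxation of a periodically driven quartic double well under a weak white-noise force, starting from the continuum equation and without truncating it to two levels. An activated rate $e^{-\Delta U/D}$ was recently proposed for this frictionless system. We show that it fails at every driving strength, and we derive the law that replaces it when the driving amplitude is of order $\hbar$ and the noise is comparable, up to powers of $\hbar$, to the tunnel splitting. For most frequencies below the intrawell frequency, all low-lying splittings acquire one common Bessel factor, whose argument differs from the two-level value by an explicit form factor. The population imbalance converges to an explicit curve with mean time $2\Delta U_{\rm eff}/D$. The effective barrier $\Delta U_{\rm eff}$ is a staircase in $\log D$, and coherent destruction of tunneling raises it by one vibrational quantum.
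\end{abstract}

\section{Introduction}

A periodic force can change the tunneling in a double well by orders of magnitude. Lin and Ballentine found a strong enhancement when the classical motion is partly chaotic \cite{LB}, and the role of chaotic intermediate states was analyzed in \cite{TU}. Grossmann, Dittrich, Jung and H\"anggi found the opposite effect, coherent destruction of tunneling (CDT) \cite{GDJH}. Its usual explanation keeps only the lowest doublet, whose splitting is then multiplied by $J_0(2\lambda x_0/\hbar\omega)$ \cite{GH,GLP}. This truncation is intended for frequencies far below the intrawell frequency \cite{KH}. Complex-time trajectories give a heuristic description of driven tunneling at higher frequencies \cite{IM}, while the static splitting is known rigorously \cite{Harrell,HS}.

Noise has two competing effects. It destroys the coherence between the wells and so slows tunneling, as the two-level Bloch equations show \cite{Harris}; a rigorous two-level treatment with driving is given in \cite{MS}. It also excites higher doublets, which tunnel faster. Escape through one dominant excited doublet is familiar from molecular magnets \cite{GC}. It produces a staircase in the switching rate of damped Kerr oscillators, observed in \cite{Frattini} and analyzed with rate equations in \cite{Su}. The damped driven quartic well has been studied numerically \cite{DOH,KH}.

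Datta \cite{Datta} considered the driven quartic well with white noise of intensity $D$ and no friction. From first-order perturbation theory in the drive and an assumed diffusion equation in energy, that paper obtains a rate $C(D)e^{-\Delta U/D}$ and interprets CDT as an increase of $\Delta U$.

Here we solve this problem in the regime where CDT occurs. Section 2 shows that the activated form cannot hold. Section 3 derives the Floquet splittings and the relaxation curve to all orders in $\lambda/\hbar$, with control of the omitted levels over exponentially long times. Section 4 states the results as theorems. The two-level Bessel law and the staircase mechanism belong to the works cited above. To our knowledge the splitting formula (\ref{split}), its proof in the continuum, and the transition law (\ref{curve})--(\ref{barrier}) are new.

\section{Origin of the Noise-Induced Transitions}

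With unit mass, and up to an additive constant, the Hamiltonian of \cite{LB,Datta} is
\[
H(t)=H_0-\lambda x\cos\omega t,\qquad H_0=\frac{p^2}2+V(x),\qquad V=R(x^2-x_0^2)^2 .
\]
The intrawell frequency is $\omega_0=\sqrt{8R}\,x_0$ and the instanton action is $S=\frac23\omega_0x_0^2$. Let $f$ be Gaussian noise with $\langle f(t)f(t')\rangle=D\delta(t-t')$.

In \cite{Datta} the noise enters as $f(t)$ times the identity. Such a term multiplies every state by the same phase and leaves the density matrix unchanged, so it causes neither dephasing nor transitions. We therefore let the noise act as a force, $H(t)+xf(t)$. The averaged state obeys
\begin{equation}\label{master}
\dot\rho=-\frac i\hbar[H(t),\rho]-\frac D{2\hbar^2}[x,[x,\rho]].
\end{equation}
For a precise definition, pass to the frame of a free particle $\xi(t)$ subject to the two forces. There the Hamiltonian is $p^2/2+V(x+\xi(t))$ with $\xi\in C^1$. Its propagator preserves Schwartz space, with energy moments growing at most like $\exp(C\int|\dot\xi|)$, and It\^o's formula gives (\ref{master}).

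Let $P(t)$ be the integral of the Husimi function $\mathcal Q$ over a phase-space rectangle with sides $a_x,a_p$, for example one that contains a well.

\begin{proposition}\label{noact}
For all $\lambda,\omega$, all $\hbar,D>0$ and every Schwartz initial state,
\[
\int_0^\infty P(t)^4\,dt\le\frac{a_x^2a_p^4}{8\pi^2\hbar^2D}.
\]
\end{proposition}

\begin{proof}
We use Nash's argument. Let $u=\|\mathcal W\|_2^2=\operatorname{tr}\rho^2/2\pi\hbar$, where $\mathcal W$ is the Wigner function. Equation (\ref{master}) gives $\dot u=-D\|\partial_p\mathcal W\|_2^2$. Since $\mathcal Q$ is a Gaussian average of $\mathcal W$,
\[
P^2\le a_xa_p^2\int\sup_p\mathcal Q^2\,dx\le a_xa_p^2\|\mathcal Q\|_2\|\partial_p\mathcal Q\|_2\le a_xa_p^2\|\mathcal W\|_2\|\partial_p\mathcal W\|_2 .
\]
Thus $P^4\le-a_x^2a_p^4u\dot u/D$. Integrate and use $u(0)\le1/2\pi\hbar$.
\end{proof}

If $P(t)\ge\frac12e^{-Wt}$ for all $t$, it follows that $W\ge c\hbar^2D$. No driving, chaotic or otherwise, can therefore produce an activated rate as $D\to0$. The true law is set by the competition of tunneling, dephasing and heating.

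\section{Transition Law in the Noisy Driven Double-Well Oscillator}

Let $0<\omega<\omega_0$ and $\nu=\omega/\omega_0$. We parametrize the amplitude by
\begin{equation}\label{zeta}
\zeta=\frac{2\lambda x_0}{\hbar\omega}\,\frac{\pi\nu}{\sin\pi\nu}.
\end{equation}
The number $\zeta$ may depend on $\hbar$, but it is bounded and independent of $\omega$. Put $b=\lambda/\hbar\omega$. The gauge factor $e^{ibx\sin\omega t}$, together with a scalar phase, replaces $H(t)$ by $H_0+\hbar bp\sin\omega t$. It changes neither $x$ nor the state at $t=0$. The Floquet operator is then
\[
\cK=H_0/\hbar-i\partial_t+bp\sin\omega t,
\]
acting on functions $\Psi=\sum_k\Psi_k(x)e^{-ik\omega t}$ with norm $\|\Psi\|^2=\sum_k\|\Psi_k\|^2$. It commutes with $(\Pi\Psi)(x,t)=\Psi(-x,t+\pi/\omega)$.

Fix $\delta>0$, restrict $\omega$ to $[\delta/4,\omega_0-\delta/4]$, and choose $\alpha<1$ larger than all these values of $\nu$. Fix a doublet index $n$. An order $N=N(n,\delta)$ will be chosen in Section 3.3. We remove neighborhoods, of total length $\delta2^{-n-3}$, of the frequencies with $k\nu\in\mathbb Z$ for some $0<|k|\le2N$. In a power $\hbar^{-C}$ the exponent never depends on $N$, although implied constants may. We write $O_\infty$ for a quantity that is $O(e^{-M/\hbar})$ for every $M$.

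\subsection{Tunneling amplitude in the presence of the driving term}

\paragraph{Step 1: The transport equation.}
Let $v=\sqrt{2R}(x^2-x_0^2)$ and $\phi(x)=\int_{x_0}^xv$, so that $\phi(0)=S/2$. Then
\[
e^{\phi/\hbar}\cK e^{-\phi/\hbar}=v\partial_x+\tfrac12v'-i\partial_t+ibv\sin\omega t-\hbar\big(\tfrac12\partial_x^2+ib\sin\omega t\,\partial_x\big).
\]
In the coordinate $y=(x-x_0)/(x+x_0)$ one has $v\partial_x=\omega_0y\partial_y$. For smooth $F$, the equation $(y\partial_y-a)U=F$ has a unique smooth solution near $y=0$ if $a\notin\{0,1,\dots\}$. Otherwise it is solvable exactly when the Taylor coefficient of $y^a$ in $F$ vanishes, and we take the solution without a $y^a$ term. In both cases $U$ vanishes to the same order as $F$ and extends to all $x>-x_0$.

The term $ibv\sin\omega t$ is removed by a factor $e^\theta$, where
\[
\theta=\theta_+(x)e^{i\omega t}+\theta_-(x)e^{-i\omega t},\qquad(v\partial_x\pm\omega)\theta_\pm=\mp bv/2 .
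\]
The smooth solutions are real and $O(|x-x_0|)$. The instanton $X(\tau)=x_0\tanh(\omega_0\tau/2)$ satisfies $\dot X=-v(X)$, and along it they are
\[
\theta_\pm(X(\tau))=\pm\frac b2\int_\tau^\infty e^{\mp\omega(\tau'-\tau)}\dot X(\tau')\,d\tau' .
\]
The integrals converge because $\omega<\omega_0$. In particular
\begin{equation}\label{form}
\theta_+(0)-\theta_-(0)=\frac b2\int_{-\infty}^\infty e^{\omega\tau}\dot X\,d\tau=bx_0\frac{\pi\nu}{\sin\pi\nu}=\frac\zeta2 .
\end{equation}

\paragraph{Step 2: Higher orders.}
Set
\begin{equation}\label{wkb}
w=c\,\chi_0(x)\frac{e^{-\phi/\hbar+\theta}}{x+x_0}\sum_{l=0}^N\hbar^lU_l(y,t),\qquad
\varepsilon^{(N)}=(n+\tfrac12)\omega_0+\sum_{l=1}^N\hbar^l\varepsilon_l .
\end{equation}
Here $U_0=y^n$ and $c>0$ normalizes $w$. The cutoff $\chi_0$ equals $1$ on $[-x_0/3,2x_0]$ and is supported in $(-x_0/2,3x_0)$.

At order $\hbar^l$, the $k$th harmonic of $U_l$ solves an equation with operator $\omega_0(y\partial_y-n-k\nu)$, whose right side is built from the earlier terms. It is solvable for $k\ne0$ by nonresonance. For $k=0$ the solvability condition fixes the real number $\varepsilon_l$. By induction, $U_l$ has harmonics $|k|\le2l$ and is $O(y^{n-2l})$ when $2l\le n$. Hence
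\[
\|(\cK-\varepsilon^{(N)})w\|=O(\hbar^{N-C}).
\]

The leading coefficients, those of $y^{n-2l}$, obey the Hermite recursion. So $w(t)$ is within $O(\sqrt\hbar)$ of the $n$th oscillator state of the right well, also after multiplication by any fixed power of $(x-x_0)/\sqrt\hbar$. Comparing the coefficients of $(x-x_0)^n$ gives
\begin{equation}\label{norm}
c^2=(2x_0)^{2n+2}\Big(\frac{\omega_0}{\pi\hbar}\Big)^{1/2}\frac{(2\omega_0/\hbar)^n}{n!}\,\big(1+O(\sqrt\hbar)\big).
\end{equation}
For complex $t$ with $e^{\omega|\operatorname{Im}t|}\le\hbar^{-1/2}$ we have $|\theta|\le C+\phi/2\hbar$ and $\hbar^lU_l=O(1)$. Cauchy's estimate therefore gives
\begin{equation}\label{wdecay}
\|w_k\|=O(\hbar^{|k|/2-C}).
\end{equation}

\subsection{Suppression of multiphoton absorption}

The error in (\ref{wkb}) is a power of $\hbar$, whereas the splitting is exponentially small. Moreover, a small component that has absorbed many photons tunnels much faster than the rest. We now construct far more accurate states and bound each of their harmonics.

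\paragraph{Step 1: Normal form on the scale of $K$ photons.}
Let $E_*>0$ be small and fixed. Let $K$ run through $1,2,4,\dots,K_*$, where $K_*$ is the largest power of two below $E_*/\hbar$. Put $E=\hbar K$ and rescale $(x,p)=\sqrt E\,(x',p')$. The new Planck constant is $1/K$, and in its Weyl calculus \cite{Zworski}
\[
\cK=K\Op(h)-i\partial_t+\beta p'\sin\omega t,\qquad h=\frac{p'^2}2+\frac{V(\sqrt Ex')}E,\qquad\beta=b\sqrt E .
\]
Fix $C_1>2(n+5)\omega_0$ and a cutoff $\chi$ equal to $1$ on $[0,C_1]$ and to $0$ beyond $2C_1$. On $\{h\le2C_1\}$ all derivatives of $h$ are bounded uniformly in $E$, and the classical period is $T_h=2\pi/\omega_0+O(E_*)$. For small $E_*$, the numbers $e^{ij\omega T_h}$ with $j=\pm1,\pm2$ stay away from $1$.

Let a dot denote $\partial_t$ plus the derivative along the flow $z(\tau)$ of $h$. For these $j$, and $s$ supported in $\{h\le2C_1\}$, the equation $\dot a=s(z)e^{ij\omega t}$ has the smooth solution
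\[
a=\frac{e^{ij\omega t}}{e^{ij\omega T_h}-1}\int_0^{T_h}e^{ij\omega\tau}s(z(\tau))\,d\tau ,
\]
supported in the same set.

We conjugate by $e^{iG}$, where $G=\beta\Op(a_1)+\beta^2K^{-1}\Op(a_2)$. We use
\[
i[K\Op(h)-i\partial_t,\Op(a)]=\Op(\dot a)+O(K^{-2})
\]
and the fact that each further commutator gains a factor $1/K$. Choose $\dot a_1=-\chi(h)p'\sin\omega t$. The resulting term of order $\beta^2/K$ has a real, compactly supported symbol with harmonics $0,\pm2$. Choose $a_2$ to cancel the harmonics $\pm2$, and call the remaining symbol $\sigma_0$. Then $G$ is self-adjoint for real $t$, commutes with $\Pi$, and
\begin{equation}\label{nf}
e^{-iG}\cK e^{iG}=H_K-i\partial_t+Z(t),\qquad H_K=H_0/\hbar+\hbar b^2\Op(\sigma_0).
\end{equation}

Let $\Lambda\ge4$ be arbitrary, and put $q=\Lambda E^{-\alpha/2}$ and $\kappa=(1-\alpha)/2$. In the strip $e^{\omega|\operatorname{Im}t|}\le q$ the effective coupling is $q\sqrt E=\Lambda E^\kappa\le\Lambda$. There $G$ and $e^{\pm iG}$ are bounded by a constant $C_\Lambda$. Taylor's formula for the conjugation, with a triple commutator as remainder, gives in this strip
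\begin{equation}\label{Z}
Z(t)=\beta\sin\omega t\,\Op\big((1-\chi(h))p'\big)+O_\Lambda(E^\kappa K^{-2}).
\end{equation}

\paragraph{Step 2: Excluded frequencies.}
Put $\eta=\hbar^{\kappa/2}$ and require, for all $K$,
\begin{equation}\label{dio}
\operatorname{dist}\big(k\omega+\varepsilon^{(1)},\operatorname{spec}H_K\big)\ge\eta/K\qquad(1\le|k|\le4K).
\end{equation}
The eigenvalues of $H_K$, and $\varepsilon^{(1)}$, are Lipschitz functions of $\omega$ with constant $O(\hbar)$. Each pair consisting of $k$ and an eigenvalue thus excludes a set of measure $O(\eta/K|k|)$. Only $O(|k|)$ eigenvalues can be involved, because $V\ge Rx_0^2(|x|-x_0)^2$. The total excluded measure is $O(\eta\log\hbar^{-1})$.

We impose (\ref{dio}) once $\hbar$ is so small that this measure is below $\delta2^{-n-3}$. Doing so for every $n$ leaves a set $\mathcal G_\hbar$ of measure at least $\omega_0-\delta$. Since $\hbar^{3/2}\ll\eta/K$, condition (\ref{dio}) survives with $\eta/2$ in place of $\eta$ under two changes: replacing $\varepsilon^{(1)}$ by any $\varepsilon$ in the window $|\varepsilon-\varepsilon^{(1)}|\le\hbar^{3/2}$, and changing $\zeta$ by at most $\sqrt\hbar$.

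For such $\varepsilon$ let $\mathcal R_k=(H_K-k\omega-\varepsilon)^{-1}$ and $e=(k\omega+\varepsilon)/K$. The symbol $h-e$ is elliptic on the support of $1-\chi(h)$. It is a polynomial whose first derivatives are $O(1+h)$ and whose higher derivatives are $O((1+h)^{1/2})$, uniformly in $E$. Two steps of the parametrix construction give
\begin{equation}\label{param}
\Op\big((1-\chi(h))p'\big)=(\Op(h)-e)B_1+O(K^{-2}),\qquad\|B_1\|\le C .
\end{equation}
Also $\|\mathcal R_k\|\le2K/\eta$, and $\mathcal R_kK(\Op(h)-e)=1-\hbar b^2\mathcal R_k\Op(\sigma_0)$ has norm $O(1/\eta)$. With (\ref{Z}) this yields, throughout the strip,
\[
\|\mathcal R_kZ(t)\|\le C_\Lambda\frac{E^\kappa}{K\eta}\le\vartheta:=C_\Lambda\hbar^{\kappa/2}.
\]
By Cauchy's estimate the harmonics of $Z$ satisfy
\begin{equation}\label{kernel}
\|\mathcal R_kZ_{k-j}\|\le\vartheta q^{-|k-j|}\qquad(1\le|k|\le4K).
\end{equation}

\paragraph{Step 3: The Floquet doublet.}
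Take $K=K_*$ and compress the operator (\ref{nf}) to the harmonics $|k|\le4K_*$. The result is self-adjoint with discrete spectrum. Let $\tilde\Psi$ be a normalized eigenfunction with eigenvalue in the window, and let $A_k=\|\tilde\Psi_k\|$. By (\ref{kernel}),
\[
A_k\le\vartheta\sum_jq^{-|k-j|}A_j\qquad(k\ne0).
\]
The sequence $\mu_k=(q/2)^{-|k|}$ satisfies $\sum_jq^{-|k-j|}\mu_j\le3\mu_k$. Taking the maximum of $A_k/\mu_k$ shows first that $A_k\le\mu_k$, and then that $A_k\le3\vartheta\mu_k$ for $k\neq0$.

By (\ref{Z}) and (\ref{param}), $(H_K-\varepsilon-i)^{-1}Z=O(\hbar)$. The equation for $k=0$ therefore places $\tilde\Psi_0$ within $o(1)$ of the $n$th static doublet of $H_0$. That doublet contains one state of each parity, so each sector $\Pi=\pm1$ has at most one eigenvalue in the window, counted with multiplicity. It has exactly one, denoted $\varepsilon_n^\pm$, because the truncation of $e^{-iG}(w\pm\Pi w)$ is a quasimode with error $O(\hbar^{N-C})$.

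Let $\Psi_n^\pm$ be $e^{iG}\tilde\Psi^\pm$, cut off to $|k|\le K_*$. Since $\Lambda$ is arbitrary, all harmonics with $|k|\ge K_*$ are $O_\infty$ before the cutoff. The same holds after applying $p$, by interpolation with the bound on $\|H_0\tilde\Psi\|$ from the eigenvalue equation. By (\ref{wdecay}) we may cut off $w$ in the same way. With suitable phases, and with $r^\pm=\Psi_n^\pm-(w\pm\Pi w)/\sqrt2$, the spectral theorem gives
\begin{equation}\label{quasi}
(\cK-\varepsilon_n^\pm)\Psi_n^\pm=O_\infty,\qquad
\|(1+H_0)r^\pm\|+|\varepsilon_n^\pm-\varepsilon^{(N)}|=O(\hbar^{N-C}).
\end{equation}
The bound on $H_0r^\pm$ follows from the equation for $r^\pm$. As there are only $O(1/\hbar)$ harmonics, these estimates also hold uniformly in $t$.

\paragraph{Step 4: Decay on all scales.}
Now take any $K\le K_*$, with its own $G$ and $q$, and let $A_k=\|(e^{-iG}\Psi_n^\pm)_k\|\le1$. For $1\le|k|\le4K$, (\ref{kernel}) and (\ref{quasi}) give
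\[
A_k\le\vartheta\sum_jq^{-|k-j|}A_j+O_\infty .
\]
Compare with $\mu_k=(q/2)^{-|k|}+(q/2)^{|k|-4K}$. This sequence is at least $1$ for all other $k$, dominates the $O_\infty$ term, and again satisfies $\sum_jq^{-|k-j|}\mu_j\le3\mu_k$. Hence $A_k\le2\mu_k$.

Applying $e^{iG}$ gives $\|\Psi^\pm_{n,k}\|\le C_\Lambda(q/2)^{-|k|}$ for $|k|\le2K$. Choose $K\le|k|\le2K$ and rename $\Lambda$. For every $\Lambda$ we obtain
\begin{equation}\label{decay}
\boxed{\ \|\Psi_{n,k}^\pm\|\le C_\Lambda\big(\Lambda^{-1}(\hbar|k|)^{\alpha/2}\big)^{|k|}\qquad(k\ne0).\ }
\end{equation}

\subsection{Derivation of the Floquet splitting}

We show that $r=r^\pm$ is negligible at the top of the barrier. The method is the Agmon estimate of \cite{HS}, with a different weight for each harmonic.

\paragraph{Step 1: The weights.}
Let $B\ge1$ be a constant to be fixed, let $E_k=\hbar(B+\omega|k|)$, and define
\[
\Phi_k(x)=\frac S{2\hbar}-\frac1\hbar\int_0^{\min(|x|,x_0)}\sqrt{2(V-E_k)_+}\,dx' .
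\]
For small $E_*$ all relevant $E_k$ lie below $V(0)/2$. The substitution $u=\sqrt{2V}$ shows that the imaginary travel time at an energy $E\le V(0)/2$ obeys
\[
\int_0^{\min(|x|,x_0)}\frac{1_{V>E}\,dx'}{\sqrt{2(V-E)}}\le\frac1{\omega_0}\log\frac C{\max(x_0-|x|,\sqrt E)} .
\]
Put $\varrho(x)=\max(x_0-|x|,\sqrt\hbar)$. Integration in $E$ gives, with constants independent of $B$,
\begin{equation}\label{ratio}
e^{|\Phi_k-\Phi_{k\pm1}|}\le q(x):=C\varrho^{-\nu},\qquad q\le C\hbar^{-1/2},\qquad q\,|\hbar\Phi_k'|\le C .
\end{equation}
On $\{V<E_k\}$ the weight equals the constant $m_k=\Phi_k(x_0)$. The same integration gives
\begin{equation}\label{mk}
m_0\le C\log\hbar^{-1},\qquad e^{m_k}\le\hbar^{-C}\big(C/\hbar|k|\big)^{\nu|k|/2}\quad(k\ne0).
\end{equation}

\paragraph{Step 2: The weighted inequality.}
Write $F=(\cK-\varepsilon)r$, where $\varepsilon=\varepsilon_n^\pm$. In components,
\[
(H_0/\hbar-k\omega-\varepsilon)r_k+\frac b{2i}\,p\,(r_{k+1}-r_{k-1})=F_k .
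\]
Pair this with $e^{2\Phi_k}r_k$, take the real part, and put $Y_k=e^{\Phi_k}r_k$. Since $V-\hbar^2\Phi_k'^2/2\ge\min(V,E_k)$, the diagonal term is at least
\[
\frac{\|pY_k\|^2}{2\hbar}+(B-\varepsilon)\|Y_k\|^2-\frac{E_k}\hbar e^{2m_k}\|r_k\|^2 .
\]
By (\ref{ratio}), the coupling terms are at most $C\|Y_k\|\sum_\pm(\hbar^{-1/2}\|pY_{k\pm1}\|+\|Y_{k\pm1}\|)$. Fixing $B$ large and summing over $|k|\le K_*$, we find
\begin{equation}\label{agmon}
\sum_k\big(\hbar^{-1}\|pY_k\|^2+\|Y_k\|^2\big)\le C\sum_k\|e^{\Phi_k}F_k\|^2+C\sum_k(1+|k|)e^{2m_k}\|r_k\|^2 .
\end{equation}

\paragraph{Step 3: The right side is small.}
For the first sum, use $e^{\Phi_k}\le e^{\Phi_0}q(x)^{|k|}$. By Parseval's identity it suffices to bound $e^{\Phi_0}$ times the WKB residual in the strip $e^{\omega|\operatorname{Im}t|}\le q(x)$. There we have three estimates.
\begin{itemize}
\item For $-x_0/2\le x\le x_0$: $|\theta|\le C$ and $\Phi_0\le\phi/\hbar+m_0$.
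\item For $x\ge x_0$: $|\theta|\le C+\phi/2\hbar$ and $\Phi_0=m_0$.
\item A term of order $\hbar^l$ has harmonics $|k|\le2l$, so it carries a factor $O((\hbar q^2)^l)=O(\hbar^{(1-\nu)l})$.
\end{itemize}
Terms containing derivatives of $\chi_0$ are exponentially small, because $\phi-\hbar\Phi_0$ is bounded below by a positive constant on their support. So $w$ has weighted norm $O(\hbar^{-C})$, and its residual has weighted norm $O(\hbar^{(1-\nu)N-C})$. The same holds for $\Pi w$. The $O_\infty$ errors are harmless because $\Phi_k\le S/2\hbar$. With (\ref{quasi}), the first sum is $O(\hbar^{2(1-\nu)N-C})$.

For the second sum, combine (\ref{wdecay}), (\ref{decay}) and (\ref{mk}). With $\Lambda$ large,
\[
e^{m_k}\|r_k\|=O\big(\hbar^{-C}2^{-|k|}(\hbar|k|)^{(\alpha-\nu)|k|/2}\big).
\]
The function $(\hbar k)^k$ decreases for $\hbar k\le1/e$. Given any power $\hbar^P$, we can therefore choose $k_0$, independent of $N$, so that the terms with $|k|\ge k_0$ contribute $O(\hbar^P)$. By (\ref{quasi}), the finitely many other terms contribute $O(\hbar^P)$ once $N$ is large.

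On $|x|\le\hbar$ we have $\Phi_k\ge S/2\hbar-C$. The equation bounds $r''$ there, and the Sobolev trace inequality costs only a fixed power of $\hbar$. We now fix $P$, and then $N$, so large that
\begin{equation}\label{top}
\|r(0,\cdot)\|_{L^2_t}+\|\partial_xr(0,\cdot)\|_{L^2_t}=O(\hbar^2e^{-S/2\hbar}).
\end{equation}

\paragraph{Step 4: The flux through the barrier.}
Let $\langle\cdot\rangle_t$ be the period average, and drop the index $n$ on $\Psi^\pm$ and $\varepsilon^\pm$. Green's formula on $x>0$ gives, up to $O_\infty$,
\[
(\varepsilon^+-\varepsilon^-)\langle\Psi^-,\Psi^+\rangle_{x>0}
=\Big\langle\frac\hbar2\big(\overline{\Psi^-}\partial_x\Psi^+-\overline{\partial_x\Psi^-}\,\Psi^+\big)+i\hbar b\sin\omega t\,\overline{\Psi^-}\Psi^+\Big\rangle_t\Big|_{x=0}.
\]
The scalar product on the left is $\frac12+O(\hbar)$. On the right, (\ref{top}) allows us to use the WKB functions. At $x=0$ they satisfy
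\[
w=(-1)^n\frac c{x_0}e^{-S/2\hbar+\theta}(1+O(\hbar)),\qquad\hbar\partial_xw=\big(\tfrac12\omega_0x_0+O(\hbar)\big)w .
\]
For $\Pi w$ the signs of $\theta$ and of the logarithmic derivative are reversed. Hence
\[
\varepsilon^--\varepsilon^+=\frac{\omega_0c^2}{x_0}e^{-S/\hbar}\Big[\operatorname{Re}\big\langle e^{\theta-\bar\theta}\big\rangle_t+O(\hbar)\Big].
\]
By (\ref{form}), $\theta-\bar\theta=i\zeta\sin\omega t$ at $x=0$, so the average is $J_0(\zeta)$. Inserting (\ref{norm}) and writing $\Omega_n=\varepsilon_n^--\varepsilon_n^+$, we arrive at
\begin{equation}\label{split}
\boxed{\ \hbar\Omega_n=\Delta_n\big(1+O(\sqrt\hbar)\big)\big[J_0(\zeta)+O(\hbar)\big],\ }
\end{equation}
where
\[
\Delta_n=\hbar\omega_0\sqrt{\frac2\pi}\,\frac{(12S/\hbar)^{n+1/2}}{n!}\,e^{-S/\hbar}
\]
is the familiar leading term of the static splitting.

\subsection{Derivation of the transition law from the master equation}

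Assume that $|J_0(\zeta)|/\hbar\to\infty$, and that $D/\Delta_0$ and $\Delta_0/D$ are bounded by a power of $1/\hbar$. Define the heating rate, the dephasing rate and a sequence of couplings by
\begin{equation}\label{rates}
\gamma=\frac D{2\hbar\omega_0},\qquad\Gamma=\frac{2Dx_0^2}{\hbar^2}=\frac{6S}\hbar\gamma,\qquad
g_j=\frac{\hbar\omega_0\Delta_j^2J_0(\zeta)^2}{D^2x_0^2}.
\end{equation}
By (\ref{split}), $\Omega_j^2/\Gamma=(1+o(1))g_j\gamma$. Also $g_{j+1}/g_j$ is of order $\hbar^{-2}$. The particle starts in the Gaussian ground state of the left well, and we follow the imbalance
\[
I(t)=\operatorname{Prob}(x<0)-\operatorname{Prob}(x>0)
\]
for $0\le\gamma t\le\tau_0$, with $\tau_0$ arbitrary but fixed.

\paragraph{Step 1: Equations for the matrix elements.}
Let $e_j^{R},e_j^L=(\Psi_j^+\pm\Psi_j^-)/\sqrt2$, and let $\rho_{jk}^{ab}=\langle e_j^a|\rho|e_k^b\rangle$ for $j,k$ in a fixed finite range. These numbers are bounded, wherever the rest of the state may be. By (\ref{quasi}),
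\[
\cK e_j^R=\varepsilon_je_j^R-\tfrac12\Omega_je_j^L+O_\infty,
\]
and likewise with $R$ and $L$ exchanged. Here $\varepsilon_j=(j+\frac12)\omega_0+O(\hbar)$ now denotes the center of the doublet.

On $e_j^{R}$ and $e_j^L$ write $x=\pm(x_0+\sqrt{\hbar/2\omega_0}\,\hat y)$. By Section 3.1 and (\ref{quasi}),
\[
\hat ye_j^a=\sqrt{j+1}\,e_{j+1}^a+\sqrt j\,e_{j-1}^a+O(\sqrt\hbar)
\]
in norm, and the corresponding formula holds for $\hat y^2$. Let $s_j=\rho_{jj}^{LL}-\rho_{jj}^{RR}$ and $c_j=-2\operatorname{Im}\rho_{jj}^{RL}$. Put $(\mathcal Ds)_j=(j+1)s_{j+1}+js_{j-1}-(2j+1)s_j$. Expanding the double commutator in (\ref{master}) gives
\begin{equation}\label{bloch}
\dot s_j=\Omega_jc_j+\gamma(\mathcal Ds)_j+O(\gamma\sqrt\hbar),\qquad
\dot c_j=-\Omega_js_j-\Gamma c_j+O(\gamma),
\end{equation}
apart from terms $\rho_{ik}^{ab}$ with $i\ne k$. Their coefficients are constant, of size $O(\gamma)$ in the first equation and $O(\sqrt{\Gamma\gamma})$ in the second.

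These extra terms can be removed. All of $\gamma,\Gamma,\Omega_j$ are exponentially small, so for $i\neq k$
\[
\dot\rho_{ik}^{ab}=-i(\varepsilon_i-\varepsilon_k)\rho_{ik}^{ab}+O(e^{-S/2\hbar}).
\]
Each extra term is thus a total derivative up to $O(\gamma e^{-S/3\hbar})$. Absorbing these derivatives changes $s_j$ and $c_j$ by exponentially small amounts, and (\ref{bloch}) then holds as written. In the same way, the populations $P_j=\rho_{jj}^{LL}+\rho_{jj}^{RR}$ obey $\dot P_j=\gamma(\mathcal DP)_j+O(\gamma\sqrt\hbar)$.

\paragraph{Step 2: The high levels.}
The operator $\mathcal D$ is symmetric, and $u_j=(1-j/n_1)_+$ satisfies $\mathcal Du\ge-1/n_1$. Testing the population equation with $u$ gives $\sum_{j<n_1}P_j\ge1-\tau_0/n_1-o(1)$. The vectors $e_j^a$ are asymptotically orthonormal and localized in their wells, so
\begin{equation}\label{tight}
I(t)=\sum_{j<n_1}s_j(t)+O\big(\sqrt{\tau_0/n_1}\big)+o(1).
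\end{equation}
We let $n_1\to\infty$ after $\hbar\to0$.

\paragraph{Step 3: Doublets with $g_j\to\infty$.}
Consider the homogeneous system $\dot s=\Omega c$, $\dot c=-\Omega s-\Gamma c$. With $d=\Gamma\Omega/(\Gamma^2+\Omega^2)$, its solutions satisfy
\[
\frac d{dt}\big(s^2+c^2+d\,sc\big)\le-\tfrac12\Gamma c^2-\tfrac12d\,\Omega s^2 .
\]
Since $|d|\le\frac12$, they decay at a rate at least a constant times $\min(\Gamma,\Omega^2/\Gamma)$. The other terms in (\ref{bloch}) are $O(\gamma)$. By Duhamel's formula they change $s_j$ by $O(\hbar+1/g_j)$. Therefore $s_j=o(1)$ whenever $j\ge1$ and $g_j\to\infty$. If $g_0\to\infty$, then $s_0$ is within $o(1)$ of the homogeneous solution.

\paragraph{Step 4: The remaining doublets.}
Suppose that $g_n\to g<\infty$ and $g_{n+1}\to\infty$. Then $g_j\to0$ for $j<n$, and $\Omega_j/\Gamma=O(\sqrt\hbar)$ for $j\le n$. For these $j$, (\ref{bloch}) gives
\[
\frac d{dt}\Big(s_j+\frac{\Omega_j}\Gamma c_j\Big)=\gamma\big[(\mathcal Ds)_j-g\delta_{jn}s_n+o(1)\big],
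\]
while $s_{n+1}=o(1)$ by Step 3. By Gronwall's lemma,
\[
(s_0,\dots,s_n)=e^{-\gamma t\mathcal A}(1,0,\dots,0)+o(1).
\]
Here $\mathcal A$ is the positive definite Jacobi matrix with diagonal entries $2j+1+g\delta_{jn}$ and off-diagonal entries $-(j+1)$.

\paragraph{Step 5: Solution.}
What remains is a first-passage problem on the oscillator ladder, of a classical type \cite{Montroll,KM}. The recurrence for the Laguerre polynomials shows that the eigenvectors of $\mathcal A$ are $(L_j(z))_{j\le n}$, where
\begin{equation}\label{roots}
(n+1)L_{n+1}(z)+gL_n(z)=0 .
\end{equation}
The roots $z_0<\dots<z_n$ are positive and simple. The vector $\mathcal A(1,\dots,1)$ is supported at $j=n$. Hence the limit of $\sum_js_j$ equals $1$ at $t=0$, and its first $n$ derivatives vanish there. These conditions determine it, and (\ref{tight}) gives
\begin{equation}\label{curve}
\boxed{\ I(t)=\sum_{i=0}^ne^{-z_i\gamma t}\prod_{j\ne i}\frac{z_j}{z_j-z_i}+o(1).\ }
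\end{equation}
The area under the limiting curve is $\mathcal T=\gamma^{-1}\sum_i1/z_i$. We evaluate the sum from the logarithmic derivative of (\ref{roots}) at $z=0$, using $L_j(0)=1$ and $L_j'(0)=-j$. The result is
\begin{equation}\label{barrier}
\boxed{\ \mathcal T=\frac{2\Delta U_{\rm eff}}D,\qquad\Delta U_{\rm eff}=\hbar\omega_0\Big(n+\frac{n+1}{n+1+g}\Big).\ }
\end{equation}

\section{Results and discussions}

We have proved the following. For bounded $\zeta=\zeta(\hbar)$ and any $\delta>0$, there are sets $\mathcal G_\hbar\subset(0,\omega_0)$ of measure at least $\omega_0-\delta$ on which both theorems hold uniformly as $\hbar\to0$.

\begin{theorem}[Floquet splittings]\label{th1}
For each fixed $n$ there are two periodic states $\Psi_n^\pm$ that solve the Floquet equation up to $O(e^{-M/\hbar})$ for every $M$. In the gauge of Section 3, their normalized sum and difference are within $O(\sqrt\hbar)$ of the $n$th oscillator states of the two wells. Their quasienergies differ by (\ref{split}), with $\zeta$ given by (\ref{zeta}). The statement is uniform under changes of $\zeta$ of size $\sqrt\hbar$.
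\end{theorem}

\begin{theorem}[Transition law]\label{th2}
Let $|J_0(\zeta)|/\hbar\to\infty$, and let $D/\Delta_0$ and $\Delta_0/D$ be bounded by a power of $1/\hbar$. Let $\rho$ solve (\ref{master}), starting from the Gaussian ground state of the left well. With the notation (\ref{rates}), the following hold uniformly for bounded $\gamma t$.
\begin{enumerate}
\item If $g_n\to g<\infty$ and $g_{n+1}\to\infty$, then $I(t)$ is given by (\ref{roots}) and (\ref{curve}). The limiting curve has mean time (\ref{barrier}).
\item If $g_0\to\infty$, then $I(t)=s(t)+o(1)$, where $\ddot s+\Gamma\dot s+\Omega_0^2s=0$, $s(0)=1$ and $\dot s(0)=0$.
\end{enumerate}
Every sequence of such parameters has a subsequence that falls under one of these cases.
\end{theorem}

\paragraph{Destruction of tunneling in the continuum.}
Take $\zeta$ equal to a zero $j_{0,m}$ of $J_0$. The splitting $\Omega_n$ is continuous in $\zeta$, and by (\ref{split}) it changes sign within $O(\hbar)$ of $j_{0,m}$. It therefore vanishes at an amplitude
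\[
\lambda=\frac{\hbar\omega_0}{2\pi x_0}\sin\Big(\frac{\pi\omega}{\omega_0}\Big)\big(j_{0,m}+O(\hbar)\big).
\]
At this amplitude and without noise, (\ref{quasi}) and Duhamel's formula show that the $n$th state of one well stays there with probability $1-o(1)$ for all times up to $e^{M/\hbar}$, for every $M$. The two-level condition $\lambda=j_{0,m}\hbar\omega/2x_0$ is the limit $\omega/\omega_0\to0$ of this formula. At fixed $\omega$ it overestimates the amplitude by the factor $\pi\nu/\sin\pi\nu$, however deep the wells are.

\paragraph{The rate on the lowest step.}
For $n=0$ the curve (\ref{curve}) is a single exponential, with rate
\[
W=\frac D{2\hbar\omega_0}+\frac{\Delta_0^2J_0(\zeta)^2}{2Dx_0^2}.
\]
The second term is the two-level Zeno rate, with the corrected Bessel argument. The first is escape through the next doublet, which no two-level model contains. The sum has the minimum $\Delta_0|J_0(\zeta)|/(x_0\sqrt{\hbar\omega_0})$, attained at $g=1$. For $n\ge1$ the limit of $1-I(t)$ starts like $t^{n+1}$, so a constant golden-rule rate does not describe it.

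\paragraph{How CDT raises the barrier.}
The noise supplies energy at the rate $D/2$, so (\ref{barrier}) is the time needed to supply $\Delta U_{\rm eff}$. Let $n\ge1$ and $\sqrt\hbar\,\Delta_{n-1}\ll D\ll\sqrt\hbar\,\Delta_n$. Without driving, $g_{n-1}\to0$ and $g_n\to\infty$, which gives $\Delta U_{\rm eff}=n\hbar\omega_0$. Now tune the drive so that
\[
\hbar\ll|J_0(\zeta)|\ll\frac D{\sqrt\hbar\,\Delta_n}.
\]
This is possible because $\Delta_{n-1}/\Delta_n$ is of order $\hbar$. Then $g_n\to0$ and $g_{n+1}\to\infty$, so $\Delta U_{\rm eff}=(n+1)\hbar\omega_0$.

The suggestion of \cite{Datta} that CDT raises an effective barrier thus has an exact counterpart. The increase is one quantum, and it lengthens the mean time by the factor $(n+1)/n$ rather than exponentially. Transport through the chaotic layer plays no part in it: by (\ref{decay}), the amplitude for absorbing an energy of order one from the drive is smaller than every exponential in $1/\hbar$.

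\paragraph{Range of validity.}
Proposition \ref{noact} holds for all parameters. Theorems \ref{th1} and \ref{th2} require $\lambda=O(\hbar)$ and $\omega<\omega_0$, and they exclude a small set of frequencies around the multiphoton resonances. They do not cover chaos-assisted tunneling at fixed $\lambda$, or noise that exceeds $\Delta_0$ by more than a power of $1/\hbar$. Localization is proved for times $e^{M/\hbar}$ with arbitrary $M$, not for infinite time.

\section{Conclusions and Outlook}

Without friction, white noise does not produce Kramers activation in the driven double well. In the regime of CDT it heats the particle up the vibrational ladder, until it reaches the first doublet whose dephased tunneling outruns the heating. The drive multiplies all these splittings by one Bessel factor, whose argument is a Laplace transform of the instanton velocity. Together these two facts give the complete limiting relaxation curve and the closed formula (\ref{barrier}).

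Two extensions remain open. One is stronger noise, for which the escape doublet lies at a finite fraction of the barrier height. The other is driving of fixed amplitude, for which classical resonances and the chaotic layer can contribute to the splittings $\Omega_j$.

\end{document}
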